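\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\LL}{L^2_\mu L^2}
\newcommand{\LI}{L^\infty_\mu L^2}

\begin{document}
\title[Sharp mass threshold in a channel]{The sharp mass threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system near the Couette flow between non-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

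\begin{abstract}
We study the Patlak-Keller-Segel-Navier-Stokes system near the Couette flow $(Ay,0,0)$ in the channel $\T\times[-1,1]\times\T$, with non-slip walls and Dirichlet conditions for the cells and the signal. For the linearized fluid equations, we prove that a sufficiently strong flow prevents blow-up whenever the cell mass satisfies $M\le16\pi^2$, with no smallness condition on the velocity. The same holds for the full Navier-Stokes equations if the $x$-average of the cross-stream velocity is smaller than an absolute constant. In both cases the range of masses is optimal: for each $M>16\pi^2$ there are data that blow up for every $A$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\T=\mathbb R/2\pi\mathbb Z$, $\I=[-1,1]$ and $\Omega=\T\times\I\times\T$. This paper concerns the parabolic-elliptic Patlak-Keller-Segel (PKS) system coupled with the Navier-Stokes (NS) equations in $\Omega$:
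\begin{equation}\label{full}
\left\{\begin{aligned}
&\p_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad \Delta c+n-c=0,\\
&\p_tv+v\cdot\nabla v+\nabla P=\Delta v+ne_1,\qquad\nabla\cdot v=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$, the chemical concentration $c$, the fluid velocity $v$ and the pressure $P$, and $e_1=(1,0,0)$.

Without the fluid, this is the chemotaxis model of Patlak \cite{Pa} and Keller-Segel \cite{KS}. The classical model in the plane is globally well-posed exactly when the mass is at most $8\pi$ \cite{Wei}, while in three dimensions any positive mass can collapse \cite{Na1}. One therefore asks how much mass a strong flow can protect from blow-up. We recall the results closest to ours.

{\bf I. The PKS system in 2D.} Kiselev-Xu \cite{KX} prevented blow-up by mixing flows, and Bedrossian-He \cite{BH} by shear flows. Neither result restricts the mass.

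{\bf II. The PKS-NS system in 2D.} Zeng-Zhang-Zi \cite{ZZZ} treated the Couette flow, and Li-Xiang-Xu \cite{LXX} the Poiseuille flow. With no background flow, Wang-Wei-Zhang \cite{WWZ} proved global existence in $\mathbb R^2$ for mass at most $8\pi$. They observed that the symmetrization of D\'iaz-Nagai \cite{DN} is unaffected by an incompressible drift.

{\bf III. The PKS system in 3D.} A shear flow does not act on densities that are constant along its streamlines, so a mass threshold remains. Bedrossian-He \cite{BH} showed in $\T^3$ and $\T\times\mathbb R^2$ that it is the two-dimensional threshold for the streamwise average.

{\bf IV. The PKS-NS system in 3D.} Write $u=v-(Ay,0,0)$ and $M=\|n_{\rm in}\|_{L^1}$, and let $w_{\rm in}$ be the $x$-average of $(u_2,u_3)$ at $t=0$. Cui-Wang-Wang \cite{CWW1} considered the non-slip channel $\Omega$ with the \emph{linearized} fluid equations. They proved global existence for large $A$ if
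\begin{equation}\label{old}
M<\tfrac49\qquad\text{and}\qquad A\|w_{\rm in}\|_{L^2}\le C_0.
\end{equation}
(This result is quoted in \cite{CWWW} with the bound $M<\frac{8\pi}9$.) They left open both the optimal mass and the nonlinear fluid equations. The later nonlinear results are in domains without walls. In $\T\times\mathbb R\times\T$, the paper \cite{CWW2} allows $M<\frac{24}5\pi^2$ under smallness conditions that depend on $A$. In a sheared periodic box, Cui-Wang-Wang-Wei \cite{CWWW} reached $M<16\pi^2$ and showed that blow-up occurs above this value. They require $w_{\rm in}$ to be small in terms of $n_{\rm in}$ and of the gap $16\pi^2-M$. For the fluid between non-slip walls, Chen-Wei-Zhang \cite{CWZ} proved stability when the whole perturbation is small in $H^2$; see \cite{LLW} for the Boussinesq system.

We address both questions of \cite{CWW1} in the channel. The perturbation solves
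\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tn+Ay\p_xn+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\nabla c),\qquad\Delta c+n-c=0,\\
&\p_tu+Ay\p_xu+Au_2e_1-\Delta u+\theta\,u\cdot\nabla u+\nabla P=ne_1,\qquad\nabla\cdot u=0,\\
&n=c=0,\quad u=0\quad\text{on }y=\pm1,\qquad (n,u)|_{t=0}=(n_{\rm in},u_{\rm in}).
\end{aligned}\right.
\end{equation}
Here $\theta=1$ gives \eqref{full}, and $\theta=0$ gives the system of \cite{CWW1}. We assume throughout that, for some $L,R\ge1$,
\begin{equation}\label{data}
\begin{gathered}
n_{\rm in},u_{\rm in}\in H^2\cap H^1_0(\Omega),\qquad\nabla\cdot u_{\rm in}=0,\\
0\le n_{\rm in}\le L,\qquad\|n_{\rm in}\|_{H^2}+\|u_{\rm in}\|_{H^2}\le R.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm1}
Let $\theta=0$. Assume \eqref{data} and $M\le16\pi^2$. There is $D_0=D_0(L,R)$ such that for $A\ge D_0$ the solution of \eqref{sys} is global. Moreover,
\begin{equation}\label{concl}
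\sup_{t\ge0}\|n(t)\|_{L^\infty}\le C(L),\qquad\lim_{t\to\infty}\|(n,u)(t)\|_{L^2}=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\theta=1$. There is an absolute constant $\ve_0>0$ with the following property. Assume \eqref{data}, $M\le16\pi^2$ and
\begin{equation}\label{small}
\|(u_{2,\rm in})_0\|_{H^2}+\|(u_{3,\rm in})_0\|_{H^1}\le\ve_0,
\end{equation}
where the subscript $0$ denotes the average in $x$. Then for $A\ge D_0(L,R)$ the solution of \eqref{sys} is global and satisfies \eqref{concl}.
\end{theorem}

\begin{theorem}\label{thm3}
For every $M>16\pi^2$ there is $0\le n_{\rm in}\in C_c^\infty(\T\times(-1,1)\times\T)$ of mass $M$ such that, for every $A$ and $\theta\in\{0,1\}$, the solution of \eqref{sys} with $u_{\rm in}=0$ blows up in finite time.
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm3} determine the exact range of masses for the system of \cite{CWW1}, and they remove the velocity condition in \eqref{old}. In comparison with \cite{CWWW}, Theorem \ref{thm2} has physical walls, includes the critical mass, and has a smallness constant independent of the cells. Our proof at the critical mass uses the absorption of cells at the walls. In fact it covers $M\le16\pi^2+\delta'$ for some $\delta'=\delta'(L)>0$.
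\end{remark}

\begin{remark}
We do not remove \eqref{small} when $\theta=1$. Without it, the lift-up effect changes the shear profile by an amount comparable to the Couette flow itself, and the linear stability theory used here no longer applies, even if $n=0$. The non-zero modes of $u_{\rm in}$ and the average of $u_{1,\rm in}$ may be arbitrarily large.
\end{remark}

\noindent\textbf{Notations}:
\begin{itemize}
\item $D=\I\times\T$ is the cross-section. We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. The frequencies in $(x,z)$ are $(k_1,k_3)$, and $\eta=(k_1^2+k_3^2)^{1/2}$.
\item $\nabla_h=(\p_x,\p_z)$, $u_h=(u_1,u_3)$ and $u_\perp=(u_2,u_3)$. The space $L^p_h$ is $L^p$ in $(x,z)$. We set
\[\Gamma u=(\p_xu_1,\p_xu_2,\p_xu_3,\p_zu_2,\p_zu_3).\]
If $\nabla\cdot u=0$, then $|\nabla u_2|\le C|\Gamma u|$.
\item $\|\cdot\|$ is the spatial $L^2$ norm, and $\|f\|_{L^p_\mu L^q}=\|e^{\mu t}f\|_{L^p_tL^q}$ on the time interval under consideration.
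\item A field $w=(w_2,w_3)$ on $D$ is identified with $(0,w_2,w_3)$, and $\|w\|_*=\|w\|_{H^1}+\|\p_zw\|_{H^1}$. For divergence-free $w$, this is equivalent to $\|w_2\|_{H^2}+\|w_3\|_{H^1}$.
\item $\cG=(1-\Delta)^{-1}$ with Dirichlet conditions. From now on $v$ denotes a generic field, and
\[B_Uv=U\cdot\nabla v+v\cdot\nabla U,\qquad\cL_Vv=\p_tv-\Delta v+B_{AVe_1}v\quad\text{for }V=V(y,z).\]
All evolution equations carry zero Dirichlet conditions. In those containing a pressure, the unknown is divergence-free.
\item Constants in $\ls$ are absolute. Those in $\ls_R$ may depend on $L$ and $R$, but not on $A$ or on time.
\end{itemize}

Section \ref{s2} reduces Theorems \ref{thm1} and \ref{thm2} to three propositions. Section \ref{s3} contains the a priori estimates, and the propositions are proved in Sections \ref{s4}--\ref{s6}. Theorem \ref{thm3} is proved in Section \ref{s7}. The appendix states the three linear estimates that we take from \cite{CWZ}, and proves a product lemma.

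\section{Key ideas and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s2}
By standard local theory, \eqref{sys} has a unique maximal solution
\[(n,u)\in C([0,T^*);H^2)\cap L^2_{\rm loc}([0,T^*);H^3)\cap H^1_{\rm loc}([0,T^*);H^1).\]
It is smooth for $t>0$, and $n,c\ge0$. If $T^*<\infty$, then
\begin{equation}\label{cont}
\|n\|_{L^\infty(0,T^*;L^\infty)}+\|u\|_{L^2(0,T^*;L^\infty)}=\infty.
\end{equation}

We divide the evolution into a short initial layer and the remaining time. Put
\[\ell=\log A,\qquad\tau=A^{-2/3}\ell^2.\]
On $[0,3\tau]$ the cells have no time to aggregate and the lift-up effect is still weak. Yet enhanced dissipation makes the non-zero modes smaller than any power of $A^{-1}$. We then compare the solution with an exact $x$-independent solution started at time $\tau$. This has two advantages. The density of the comparison solution obeys a two-dimensional equation with no error terms, so symmetrization applies to it. Also, the stability estimate for later times may lose powers of $A$.

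Let $a>0$ be the constant fixed in the appendix. For functions with zero $x$-average, define
\begin{align*}
\|g\|_Y&=\|g\|_{\LI}+\|\nabla g\|_{\LL}+A^{1/3}\|g\|_{\LL},\\
\|v\|_X&=\|\nabla_h\Gamma v\|_Y+A^{-1/3}\|\nabla\Gamma v\|_Y+A^{1/2}\big\||\p_x|^{1/2}|\nabla_h|^{1/2}\nabla v_2\big\|_{\LL}.
\end{align*}
With $\mu=aA^{2/3}$ and the norms taken over $[0,t]$, set
\[E(t)=\|n_{\neq}\|_Y+\|u_{\neq}\|_X.\]

\begin{proposition}\label{prop1}
Assume \eqref{data}, and also \eqref{small} if $\theta=1$. If $A\ge D_0(L,R)$, then $T^*>3\tau$, $n\le2L$ on $[0,3\tau]$, and $E(3\tau)\ls_R\ell^6$.
\end{proposition}

\begin{proposition}\label{prop2}
For every $L\ge1$ there are $\delta,\gamma,C>0$, depending only on $L$, with the following property. Let $w$ be any smooth divergence-free field on $[0,\infty)\times D$ vanishing on $\p D$. Let $\rho\ge0$ be a maximal smooth solution of
\begin{equation}\label{2d}
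\p_t\rho+w\cdot\nabla\rho=\Delta\rho-\nabla\cdot(\rho\nabla\cG\rho)\quad\text{in }D,\qquad\rho|_{\p D}=0,
\end{equation}
with $\rho(0)\le L$ and $\int_D\rho(0)\le8\pi+\delta$. Then $\rho$ is global and $\|\rho(t)\|_{L^\infty}\le Ce^{-\gamma t}$.
\end{proposition}

Suppose from now on that $M\le16\pi^2+2\pi\delta(2L)$. For $t\ge\tau$, let $(\rho,\bar u)$, with $\bar u=(\bar u_1,\bar w)$, be the $x$-independent solution of \eqref{sys} that equals $(n_0,u_0)$ at $t=\tau$. Thus $\rho$ solves \eqref{2d} with drift $\bar w$, and
\begin{equation}\label{bar}
\p_t\bar w-\Delta\bar w+\theta\bar w\cdot\nabla\bar w+\nabla\bar P=0,\qquad
\p_t\bar u_1-\Delta\bar u_1+\theta\bar w\cdot\nabla\bar u_1=\rho-A\bar w_2.
\end{equation}
The first system is the two-dimensional Stokes or Navier-Stokes system, so $\bar w$ is global. The mass of $n$ does not increase (Lemma \ref{dens}). Hence Propositions \ref{prop1} and \ref{prop2} show that $(\rho,\bar u)$ is global and
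\begin{equation}\label{rho}
\|\rho(t)\|_{L^\infty}\le C(L)e^{-\gamma(t-\tau)}.
\end{equation}
The energy inequalities for \eqref{bar} then give $\|\bar u(t)\|\to0$. Let
\[\|f\|_{\cH}=\|f\|_{L^\infty H^1}+\|f\|_{L^2H^2}+\|\p_tf\|_{L^2L^2}.\]

\begin{proposition}\label{prop3}
Under these assumptions, if $A\ge D_0(L,R)$, then $\|\bar u\|_{L^\infty L^\infty}\ls_RA$. Moreover, there is $t_1\in[2\tau,3\tau]$ such that
\[\|(n-\rho,u-\bar u)\|_{\cH(t_1,T)}\le A^{-5}\qquad\text{for all }T\in(t_1,T^*).\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Propositions \ref{prop1} and \ref{prop3}, with \eqref{rho}, give $\|n(t)\|\le C(L)$ on $[0,T^*)$. By Lemma \ref{dens}, $\|n(t)\|_{L^\infty}\le C(L)$ there. If $T^*$ were finite, Proposition \ref{prop3} would also give $u\in L^2(0,T^*;L^\infty)$, contrary to \eqref{cont}. Finally, a function in $\cH(t_1,\infty)$ tends to zero in $L^2$, and so does $(\rho,\bar u)$.
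\end{proof}

\section{A priori estimates}\label{s3}

\subsection{Estimates of $n$ that do not involve the velocity}
\begin{lemma}\label{dens}
The mass of $n$ is nonincreasing, and $n\le2L$ for $t\le1/(2L)$. Moreover, $\sup_{[0,T]}\|n\|_{L^\infty}$ is bounded in terms of $L$ and $\sup_{[0,T]}\|n\|$ alone. The same holds for \eqref{2d}.
\end{lemma}
\begin{proof}
The derivative of the mass is the integral over the walls of the outer normal derivative of $n$, which is nonpositive. Next,
\[\p_tn+(Aye_1+u+\nabla c)\cdot\nabla n-\Delta n=n^2-nc\le n^2,\]
so $n\le L/(1-Lt)$ by the maximum principle. Finally, the drift disappears when we test the equation with $n^{2p-1}$, $p\ge1$. The Gagliardo-Nirenberg inequality gives
\[\frac d{dt}\|n^p\|^2+\|\nabla n^p\|^2\ls p^8\|\nabla c\|_{L^4}^8\|n^p\|^2\ls p^8\|n\|^8\|n^p\|^2.\]
The last assertion follows by the Moser-Alikakos iteration \cite{Al}, as in \cite[Section 6]{CWW1}.
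\end{proof}

\subsection{Estimates for the zero mode of $u$}
Define
\[\|w\|_{\cW}=\|w\|_{\cH}+\|\p_zw\|_{\cH}.\]
For the Stokes system $\p_tw-\Delta w+\nabla p=F$ in $D$, on any time interval starting at $t_*$, maximal regularity gives
\begin{equation}\label{stokes}
\|w\|_{\cW}\ls\|w(t_*)\|_*+\|(F,\p_zF)\|_{L^2L^2}.
\end{equation}
Since $\nabla w_2=(-\p_zw_3,\p_zw_2)$, we also have
\begin{equation}\label{w2}
\|w_2\|_{L^\infty H^2}+\|\p_tw_2\|_{L^2H^1}\ls\|w\|_{\cW}.
\end{equation}
Lemma \ref{prod} with $Z=\p_z$ yields
\begin{equation}\label{wprod}
\begin{gathered}
\|w\|_{L^\infty}\ls\|w\|_*,\qquad\|g\nabla w\|\ls\|w\|_*\|g\|_{H^1},\\
\|w\cdot\nabla w\|+\|\p_z(w\cdot\nabla w)\|\ls\|w\|_*^2.
\end{gathered}
\end{equation}
For the heat equation $\p_tb-\Delta b=F$ in $D$, we use the semigroup bound
\begin{equation}\label{heat}
\|b(t)\|_{H^{7/4}}\ls\|b(t_*)\|_{H^{7/4}}+\int_{t_*}^t(t-s)^{-7/8}e^{-(t-s)}\|F(s)\|\,ds.
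\end{equation}
The next lemma controls the streak created by the lift-up effect. Put $\sigma(t)=\min\{t,1\}^{1/2}$.

\begin{lemma}\label{streak}
Let the function $q$ and the field $\tilde w$ vanish on $\p D$. Suppose that, on $[0,T)$,
\[\|q\|_{L^\infty H^2}+\|\p_tq\|_{L^2H^1}+\|\tilde w\|_{L^\infty H^1}+\|\sigma\tilde w\|_{L^\infty H^2}+\|\sigma\p_t\tilde w\|_{L^2H^1}\le\ve.\]
If $\ve$ is smaller than an absolute constant, the solution of $\p_tS-\Delta S+\tilde w\cdot\nabla S=-q$, $S(0)=0$, satisfies
\[\|S\|_{H^4}+\|\p_tS\|_{H^2}+\sigma^{-1}\|S\|_{H^3}+\sigma^{-2}\|S\|_{H^2}\ls\ve\qquad\text{on }(0,T).\]
\end{lemma}
\begin{proof}
Let $N=\|\p_tS\|_{L^\infty H^2}+\|\p_tS\|_{L^2H^3}+\|S\|_{L^\infty H^4}$. Then $\|S\|_{H^2}\ls\sigma^2N$, and $\|S\|_{H^3}\ls\sigma N$ by interpolation. The function $\p_tS$ solves the heat equation with initial value $-q(0)\in H^2\cap H_0^1$ and source
\[-\p_tq-\p_t\tilde w\cdot\nabla S-\tilde w\cdot\nabla\p_tS.\]
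This source vanishes on $\p D$. Since $H^2(D)$ multiplies $H^1(D)$, its norm in $L^2H^1$ is at most $C\ve(1+N)$. Maximal regularity bounds the first two terms of $N$ by $C\ve(1+N)$. Elliptic regularity gives
\[\|S\|_{H^4}\ls\|\p_tS\|_{H^2}+\|q\|_{H^2}+\|\tilde w\|_{H^2}\|S\|_{H^3}\ls\ve(1+N).\]
These bounds show that iteration on the drift term is a contraction in the norm $N$, and that $N\ls\ve$.
\end{proof}

\subsection{Estimates for the non-zero modes near the Couette flow}
In the rest of this section, all unknowns and sources have zero $x$-average.

\begin{lemma}\label{couette}
Let $0\le\mu\le2aA^{2/3}$. If $(\p_t+Ay\p_x-\Delta)g=\nabla\cdot F+\p_xH$, then
\begin{equation}\label{scalar}
\|g\|_Y\ls\|g(0)\|+\|F\|_{\LL}+A^{-1/4}\big\||\p_x|^{1/2}H\big\|_{\LL}.
\end{equation}
If $\cL_yv+\nabla p=f$, then
\begin{equation}\label{vector}
\|v\|_X\ls\|v(0)\|_{H^2}+\|\Gamma f\|_{\LL}.
\end{equation}
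\end{lemma}
\begin{proof}
Estimate \eqref{scalar} follows from Proposition \ref{A1}, because $\eta^2+|Ak_1|^{2/3}\ge A^{1/2}|k_1|$.

By Parseval's identity, it suffices to prove \eqref{vector} for one Fourier mode. Let $r$ be its right side, and put $\omega=\p_zv_1-\p_xv_3$. Then
\begin{align*}
(\p_t+Ay\p_x-\Delta)\Delta v_2&=\nabla\cdot(\p_xf_2,\,-\p_xf_1-\p_zf_3,\,\p_zf_2),\\
(\p_t+Ay\p_x-\Delta)\omega&=-A\p_zv_2+\p_zf_1-\p_xf_3,
\end{align*}
and $v_2=\p_yv_2=\omega=0$ on the walls. Note that $\|\p_y\Delta v_2(0)\|\le\eta\|\Delta v(0)\|$ and $A^{1/3}\eta\le(A\eta)^{1/2}+\eta^2$. Proposition \ref{A2} therefore gives
\begin{equation}\label{v2}
|Ak_1\eta|^{1/2}\|\nabla v_2\|_{\LL}+\eta\|\nabla v_2\|_Y+A^{-1/3}\|\nabla^2v_2\|_Y\ls r.
\end{equation}
Proposition \ref{A1} with $F_3=-A\p_zv_2$ then gives $|k_1|\|\omega\|_Y\ls r$. Testing the equation of $\omega$ with $-\p_y^2\omega$, we find
\[\frac d{dt}\|\p_y\omega\|^2+\|\nabla\p_y\omega\|^2\ls A\big(|k_1|\|\omega\|+\eta\|\p_yv_2\|\big)\|\p_y\omega\|+\eta^2\|f\|^2.\]
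Multiply by $e^{2\mu t}$ and integrate. The bounds already obtained imply
\[\|\nabla\omega\|_Y\ls(A^{1/3}+\eta/|k_1|)\,r.\]
Finally,
\[v_1=i\eta^{-2}(k_1\p_yv_2-k_3\omega),\qquad v_3=i\eta^{-2}(k_3\p_yv_2+k_1\omega).\]
So each component of $\Gamma v$ is a combination of $\nabla v_2$ and $|k_1|\eta^{-1}\omega$ with bounded constant coefficients. This proves \eqref{vector}.
\end{proof}

The interaction of two non-zero modes gains a power of $A$. This is why these modes need not be small.

\begin{lemma}\label{bil}
Let $v$ be divergence-free and vanish on the walls. Then $\|v\|_{L^2_\mu L^\infty}\ls A^{-1/6}\|v\|_X$, and
\begin{gather}
\|v\cdot\nabla v\|_{\LL}+\|\Gamma(v\cdot\nabla v)\|_{\LL}\ls A^{-1/18}\|v\|_X^2,\label{b1}\\
\|v\cdot\nabla v\|_{L^\infty L^2}\ls A^{1/3}\|v\|_X^2.\label{b2}
\end{gather}
For a function $h$ and a field $w$ on $D$,
\begin{equation}\label{b3}
\|\Gamma B_{he_1+w}v\|\ls\|h\|_{H^{7/4}}\|\p_x\Gamma v\|+\|w\|_*\|\nabla\Gamma v\|.
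\end{equation}
\end{lemma}
\begin{proof}
Normalize $\|v\|_X=1$. Time norms below carry the weight $e^{\mu t}\ge1$. For each Fourier mode $g$ vanishing on the walls,
\[\|g\|_{L^\infty_y}^2\ls\|g\|\|\p_yg\|\ls\eta^{-1}\|\nabla g\|^2.\]
The sums of $k_1^{-2}\eta^{-4/3}$ and of $|k_1|^{-1}\eta^{-2}$ over $k_1\ne0$, $k_3\in\mathbb Z$ converge. The Cauchy-Schwarz inequality therefore gives
\begin{align}
&\|v\|_{L^2_tL^\infty}+\|\nabla_h\Gamma v\|_{L^2_tL^\infty_yL^2_h}\ls A^{-1/6},\label{i1}\\
&\|v_2\|_{L^p_tL^\infty}+\|\nabla_hv_2\|_{L^p_tL^\infty_yL^2_h}\ls A^{-1/p}\qquad(2\le p\le\infty),\label{i2}\\
&\|\p_yv\|_{L^3_tL^2_yL^\infty_h}\ls\|\p_y\p_xv\|_{L^\infty_tL^2}^{1/3}\|\p_y\nabla_h\p_xv\|_{L^2_tL^2}^{2/3}\ls A^{1/9}.\label{i3}
\end{align}
In \eqref{i2}, the case $p=2$ uses the last term of the $X$ norm and the case $p=\infty$ uses the first. The other cases follow by interpolation.

Each component of $\Gamma(v\cdot\nabla v)$ is a sum of terms of four types:
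\[v_h\cdot\nabla_h\Gamma v,\qquad(\nabla_hv)(\Gamma v),\qquad v_2\,\p_y\Gamma v,\qquad(\nabla_hv_2)\,\p_yv.\]
In $\LL$, the first is $O(A^{-1/6})$ by \eqref{i1}. So is the second, by \eqref{i1} and \eqref{P3} with $F=\nabla_hv$, $G=\Gamma v$. The third is $O(A^{-1/2+1/3})$ by \eqref{i2} with $p=2$. The fourth is $O(A^{-1/6+1/9})$ by \eqref{i2} with $p=6$ and \eqref{i3}. The term $v\cdot\nabla v$ itself is estimated like the first and third types. This proves \eqref{b1}.

At a fixed time, apply \eqref{P3} with $(F,G)=(v_1,\p_xv)$ and $(F,G)=(\p_zv,v_3)$, and use $\|v_2\|_{L^\infty}\ls\|\nabla_h\Gamma v\|$. This gives $\|v\cdot\nabla v\|\ls\|\nabla\Gamma v\|\|\nabla_h\Gamma v\|$, and hence \eqref{b2}.

The terms in $\Gamma B_{he_1+w}v$ have the forms
\[h\,\p_x\Gamma v,\quad(\nabla h)\p_xv_\perp,\quad w\cdot\nabla\Gamma v,\quad(\Gamma v)\nabla w,\quad\p_zw\cdot\nabla v_\perp,\quad v_\perp\cdot\nabla\p_zw.\]
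Thus \eqref{b3} follows from \eqref{wprod} and from \eqref{P1} with $Z=\p_z$.
\end{proof}

\subsection{Estimates for the non-zero modes near a streak}
This subsection is needed only for $\theta=1$. We use the good unknown and the good derivative of Wei-Zhang \cite{WZ}, and the method of freezing the profile in time from \cite{CWZ}. For a profile $V$ satisfying \eqref{adm}, let
\[\kappa=\p_zV/\p_yV,\qquad Z=\p_z-\kappa\p_y,\qquad W=v_2+\kappa v_3,\qquad\|g\|_Z=\|g\|+\|Zg\|.\]
Define
\begin{align*}
|v|_V&=A^{1/3}\|\p_x(\nabla W,\p_xv_3,Zv_3)\|+\|\nabla\p_x(\nabla W,\p_xv_3,Zv_3)\|+A^{-1/3}\|\p_x\nabla^2v_3\|,\\
[f]_V&=\|\nabla(f_2+\kappa f_3)\|+\|\p_xf_3\|+\|\nabla\cdot f\|+A^{-1/3}\|\nabla f_3\|.
\end{align*}
Let $v$ be divergence-free and vanish on the walls. We have $\|\kappa\|_{H^3}\ls1$ and $Z\nabla g=\nabla Zg+(\nabla\kappa)\p_yg$. Also $v_2=W-\kappa v_3$ and $\p_xv_1=-\p_yW-Zv_3+(\p_y\kappa)v_3$. Hence
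\begin{gather}
A^{1/3}\big(\|\p_x^2v\|+\|\p_xv_\perp\|_Z\big)+\|\nabla\p_xv_\perp\|_Z\ls|v|_V,\label{c1}\\
\|\p_x\Gamma v\|\ls(A^{-1/3}+\|\kappa\|_{H^2})|v|_V.\label{c2}
\end{gather}
By Poincar\'e's inequality in $x$, factors $\p_x$ on the left may be dropped.

\begin{lemma}\label{frozen}
Let $V$ be smooth and satisfy \eqref{adm}, and let $\mu=2aA^{2/3}$. If $\cL_Vv+\nabla p=f$, $v(0)=0$, and $f_2=0$ on the walls, then
\[\big\||v|_V\big\|_{L^2_\mu}\ls\big\|[f]_V\big\|_{L^2_\mu}.\]
\end{lemma}
\begin{proof}
Fix $k_1\neq0$. The Leray projection of $f$ is $g=f-\nabla q$, where $\Delta q=\nabla\cdot f$ and $\p_yq=0$ on the walls. Since $\|\nabla q\|_{H^1}\ls\|\nabla\cdot f\|$, we have
\[\|\nabla(g_2+\kappa g_3)\|+\|\p_xg_3\|\ls[f]_V.\]
Consider the resolvent equation
\[\zeta v-\Delta v+B_{AVe_1}v+\nabla p=g,\qquad\operatorname{Re}\zeta=-\mu.\]
Its divergence is $\Delta p=-2iAk_1(\p_yV)W$. Since $\kappa=0$ on the walls, $W=\p_yW=0$ there. Thus $(W,v_3)$ solves \eqref{res} with $G_1=-g_2-\kappa g_3$ and $G_2=-g_3$. Proposition \ref{A3} gives $|v|_V\ls[f]_V$, first for smooth $f$ and then by density.

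The generator of $\cL_Vv+\nabla p=0$ is a first-order perturbation of the Stokes operator. It has compact resolvent and generates an analytic semigroup. Along the path $V_s=y+s(V-y)$, $0\le s\le1$, the last estimate excludes eigenvalues on the line $\operatorname{Re}\zeta=-\mu$. The eigenvalues to the right of this line lie in a bounded set, so their total multiplicity does not depend on $s$. By \eqref{vector}, it is zero for $s=0$. The semigroup therefore decays faster than $e^{-\mu t}$. Plancherel's theorem in $t$ and $x$ now proves the lemma.
\end{proof}

\begin{lemma}\label{pert}
Let $V$ satisfy \eqref{adm}. Let $h$ be a function and $w$ a divergence-free field on $D$. Then
\[[B_{he_1+w}v]_V\ls\Big(A^{-1/3}\|h\|_{H^{7/4}}+\|w\|_*+(A^{-1/3}+\|\kappa\|_{H^2})\|w\|_{H^2}\Big)|v|_V.\]
\end{lemma}
\begin{proof}
For $f=B_{he_1}v$ we have
\[f_2+\kappa f_3=h\p_xW,\qquad f_3=h\p_xv_3,\qquad\nabla\cdot f=2\p_xv_\perp\cdot\nabla h.\]
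By \eqref{P1} and \eqref{c1},
\begin{align*}
[f]_V&\ls\|h\|_{H^{7/4}}\big(\|\p_x\nabla W\|+\|\p_x^2v_3\|+\|\p_xv_\perp\|_Z+A^{-1/3}\|\nabla\p_xv_3\|\big)\\
&\ls A^{-1/3}\|h\|_{H^{7/4}}|v|_V.
\end{align*}

Now let $f=B_wv$. For $G=G(y,z)$, estimates \eqref{P1} and \eqref{c1} give
\begin{equation}\label{G}
\|G\nabla v_\perp\|+\|Gv_\perp\|_{H^1}\ls\|G\|_{H^1}|v|_V.
\end{equation}
We have
\[f_2+\kappa f_3=w\cdot\nabla W-(w\cdot\nabla\kappa)v_3+v_\perp\cdot(\nabla w_2+\kappa\nabla w_3).\]
By \eqref{wprod}, $\|\nabla(w\cdot\nabla W)\|\ls\|w\|_*\|W\|_{H^2}$. The other terms are covered by \eqref{G}, with $\|G\|_{H^1}\ls\|w\|_*+\|\kappa\|_{H^2}\|w\|_{H^2}$. From $f_3=w\cdot\nabla v_3+v_\perp\cdot\nabla w_3$ we get in the same way
\[\|\p_xf_3\|\ls\|w\|_*\|\p_xv_\perp\|_{H^1},\qquad\|\nabla f_3\|\ls\|w\|_*\|\nabla^2v_3\|+\|w\|_{H^2}|v|_V.\]
Finally, $\nabla\cdot f=2\sum_{i,j\in\{2,3\}}\p_iw_j\,\p_jv_i$, where $\p_2=\p_y$ and $\p_3=\p_z$. Every $\p_iw_j$ except $\p_yw_3$ is bounded in $H^1$ by $\|w\|_*$, so \eqref{G} applies to those terms. The remaining term is
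\[\p_yw_3\,\p_zv_2=\p_yw_3\big(\p_zW-(\p_z\kappa)v_3\big)-(\kappa\p_yw_3)\p_zv_3.\]
We use \eqref{wprod} for its first part and \eqref{G} for its second.
\end{proof}

\begin{proposition}\label{moving}
There is an absolute $\ve_1>0$ with the following property. Let $S,b,w$ be independent of $x$ and vanish on the walls, with $\nabla\cdot w=0$. Suppose that on an interval $J$ starting at $t_*$,
\begin{equation}\label{H}
\|S\|_{H^4}+\|\p_tS\|_{H^2}+A^{-1/3}\|b\|_{H^{7/4}}+\|w\|_*+(A^{-1/3}+\|S\|_{H^3})\|w\|_{H^2}\le\ve_1.
\end{equation}
Let $\cL_yv+B_{(AS+b)e_1+w}v+\nabla p=f$ on $J$, with $v(t_*)=0$ and $f_2=0$ on the walls. Put $\beta=1+A^{1/3}\sup_J\|S\|_{H^3}$. Then for $0\le\mu\le aA^{2/3}$,
\begin{align}
A^{1/3}\|v\|_{\LL}&\ls\|(\p_xf_1,\nabla f_\perp)\|_{\LL},\label{m1}\\
A^{1/3}\|\p_x\Gamma v\|_{\LL}&\ls\beta^2\big\|[f]_y\big\|_{L^2_\mu}.\label{m2}
\end{align}
\end{proposition}
\begin{proof}
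Let $s_j=t_*+jA^{-2/3}$ and $J_j=[s_j,s_{j+1})\cap J$. Choose smooth profiles $V_j$ satisfying \eqref{adm} and $\|V_j-y-S(s_j)\|_{H^4}\le\ve_1A^{-1}$. Put $h_i=A(y+S-V_i)+b$ and $B_i=B_{h_ie_1+w}$. Then the operator in the statement equals $\cL_{V_i}+B_i$ for every $i$.

Let $t\in J_j$, $i\le j$ and $d=1+j-i$. By \eqref{H} and interpolation,
\[\|y+S(t)-V_i\|_{H^2}\ls\ve_1dA^{-2/3},\qquad\|y+S(t)-V_i\|_{H^3}\ls\ve_1dA^{-1/3}.\]
It follows that $\|h_i\|_{H^{7/4}}\ls\ve_1dA^{1/3}$ and $\|\kappa_i\|_{H^2}\|w\|_{H^2}\ls\ve_1d$. Also $\|\kappa_j-\kappa_i\|_{H^2}\ls dA^{-1/3}$, which implies $[\,\cdot\,]_{V_j}\ls d\,[\,\cdot\,]_{V_i}$. Lemma \ref{pert} now gives
\begin{equation}\label{Bi}
[B_iv]_{V_j}\ls\ve_1(1+j-i)^2|v|_{V_i}\qquad\text{on }J_j.
\end{equation}

Define $v^{(0)},v^{(1)},\dots$ successively by $v^{(j)}=0$ for $t\le s_j$ and
\[\cL_{V_j}v^{(j)}+\nabla p^{(j)}=f^{(j)}:=\mathbf 1_{J_j}\Big(f-\sum_{i\le j}B_iv^{(i)}\Big).\]
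The second component of $f^{(j)}$ vanishes on the walls. By Lemma \ref{frozen} and \eqref{Bi} with $i=j$, the equation for $v^{(j)}$ is solved by a contraction. Summing over $j$ and using uniqueness, we get $v=\sum_jv^{(j)}$.

Set $F_j=\|[f^{(j)}]_{V_j}\|_{L^2(J_j)}$. Lemma \ref{frozen} gives $\||v^{(i)}|_{V_i}\|_{L^2(J_j)}\ls e^{-2a(j-i)}F_i$. Therefore
\[F_j\le\big\|[f]_{V_j}\big\|_{L^2(J_j)}+C\ve_1\sum_{i\le j}(1+j-i)^2e^{-2a(j-i)}F_i.\]
Multiply by $e^{\mu s_j}$ and note that $e^{\mu(s_j-s_i)}\le e^{a(j-i)}$. For small $\ve_1$, Young's inequality for sequences gives
\[\Big\|\sum_i|v^{(i)}|_{V_i}\Big\|_{L^2_\mu}^2\ls\sum_je^{2\mu s_j}F_j^2\ls\sum_j\big\|[f]_{V_j}\big\|_{L^2_\mu(J_j)}^2.\]
Estimate \eqref{m1} follows from \eqref{c1} and $[f]_{V_j}\ls\|(\p_xf_1,\nabla f_\perp)\|$. For \eqref{m2}, we have $\|\kappa_j\|_{H^2}\ls\beta A^{-1/3}$. Hence $[f]_{V_j}\ls\beta[f]_y$, and we conclude by \eqref{c2}.
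\end{proof}

\section{The estimate of $E(t)$ and proof of Proposition \ref{prop1}}\label{s4}
We fix $\ve_0$ much smaller than $\ve_1$, and then take $A$ large in terms of $L$ and $R$. In this section $\mu=aA^{2/3}$. Put $w=(u_\perp)_0$, and let $w^\sharp$ solve the unforced Stokes system with initial value $w_{\rm in}$. Then $\|w^\sharp(t)\|_{H^2}\ls R$. If $\theta=0$, then $w=w^\sharp$. If $\theta=1$, then $\|w^\sharp\|_{\cW}\ls\ve_0$.

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $T\le3\tau$, $T<T^*$, be such that
\begin{equation}\label{boot}
E(T)\le A^{1/200},\qquad\|w-w^\sharp\|_{\cW(0,T)}\le\ve_0.
\end{equation}
These bounds hold for small $T$, and we shall improve them. Since $3\tau\le1/(2L)$, Lemma \ref{dens} gives $n\le2L$ on $[0,T]$.

\smallskip\noindent\textbf{Step I. Estimate of $w$.} Let $\theta=1$. The difference $w-w^\sharp$ solves the Stokes system with zero initial value and source $-w\cdot\nabla w-(u_{\neq}\cdot\nabla u_{\perp,\neq})_0$. By \eqref{stokes}, \eqref{wprod} and \eqref{b1},
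\begin{equation}\label{dw}
\|w-w^\sharp\|_{\cW}\ls\tau^{1/2}+A^{-1/18+1/100}\ls A^{-1/25},\qquad\|w\|_{\cW}\ls\ve_0.
\end{equation}

\smallskip\noindent\textbf{Step II. Estimate of $u_{1,0}$.} We claim that
\begin{equation}\label{u10}
\|u_{1,0}\|_{L^\infty L^\infty}\ls_RA^{1/3}\ell^2.
\end{equation}
For $\theta=0$, this follows from the maximum principle for $(\p_t-\Delta)u_{1,0}=n_0-Aw_2$.

For $\theta=1$, we separate the lift-up contribution, as in \cite{CWZ,CWWW}. Write $u_{1,0}=AS+b$, where $(\p_t-\Delta)S=-w_2$ and $S(0)=0$. By \eqref{w2}, \eqref{dw} and Lemma \ref{streak},
\begin{equation}\label{S}
\|S\|_{H^4}+\|\p_tS\|_{H^2}+\tau^{-1/2}\|S\|_{H^3}+\tau^{-1}\|S\|_{H^2}\ls\ve_0.
\end{equation}
The remainder satisfies
\[(\p_t-\Delta)b=n_0-w\cdot\nabla b-Aw\cdot\nabla S-(u_{\neq}\cdot\nabla u_{1,\neq})_0,\qquad b(0)=(u_{1,\rm in})_0.\]
By \eqref{heat} and \eqref{b2},
\[\|b\|_{L^\infty H^{7/4}}\ls_R1+\tau^{1/8}\big(\|b\|_{L^\infty H^1}+A\tau+A^{1/3+1/100}\big).\]
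Since $\tau^{1/8}=A^{-1/12}\ell^{1/4}$ and $\frac14+\frac1{100}<\frac4{15}$, we obtain
\begin{equation}\label{b}
\|b\|_{L^\infty H^{7/4}}\le A^{4/15}.
\end{equation}
Together with \eqref{S}, this proves \eqref{u10}.

\smallskip\noindent\textbf{Step III. Estimate of $\|n_{\neq}\|_Y$.} We have $(\p_t+Ay\p_x-\Delta)n_{\neq}=-\nabla\cdot F-\p_x(u_{1,0}n_{\neq})$, where
\[F=(w+\nabla c_0)n_{\neq}+\big(n(u_{\neq}+\nabla c_{\neq})\big)_{\neq}.\]
The functions $w$, $n$ and $\nabla c_0$ are bounded, and $\|\nabla c_{\neq}\|\le\|n_{\neq}\|$. Hence $\|F\|_{\LL}\ls_RA^{-1/3}E$. By interpolation, $\||\p_x|^{1/2}n_{\neq}\|_{\LL}\le A^{-1/6}E$. Thus \eqref{scalar}, \eqref{u10} and \eqref{boot} give
\begin{equation}\label{nY}
\|n_{\neq}\|_Y\ls_R1+(A^{-1/3}+A^{-1/12}\ell^2)E\ls_R1.
\end{equation}

\smallskip\noindent\textbf{Step IV. Estimate of $\|u_{\neq}\|_X$.} If $\theta=0$, then \eqref{vector} and \eqref{nY} give $\|u_{\neq}\|_X\ls_R1$.

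Let $\theta=1$ and $B^\sharp=B_{ASe_1+w^\sharp}$. Then $\cL_yu_{\neq}+B^\sharp u_{\neq}+\nabla P_{\neq}=f$, where
\[f=n_{\neq}e_1-B_{be_1+w-w^\sharp}u_{\neq}-(u_{\neq}\cdot\nabla u_{\neq})_{\neq}.\]
By Lemma \ref{bil}, \eqref{dw}, \eqref{b}, \eqref{nY} and \eqref{boot},
\[\|\Gamma f\|_{\LL}\ls\|n_{\neq}\|_Y+(A^{-1/15}+A^{-1/25})E+A^{-1/18}E^2\ls_R1.\]
Write $u_{\neq}=v'+v''$, where $\cL_yv'+\nabla p'=f$ and $v'(0)=(u_{\rm in})_{\neq}$. By \eqref{vector},
\[\big\||v'|_y\big\|_{L^2_\mu}\ls\|v'\|_X\ls_R1.\]
The second part solves $\cL_yv''+B^\sharp v''+\nabla p''=-B^\sharp v'$ with $v''(0)=0$. Lemma \ref{pert} with $V=y$ and \eqref{S} give $[B^\sharp v']_y\ls_R\ell^2|v'|_y$.

Condition \eqref{H} holds for $(S,0,w^\sharp)$, by \eqref{S} and because $\tau^{1/2}R\to0$ as $A\to\infty$. Moreover $\beta\ls\ell$. So \eqref{m2} yields
\[A^{1/3}\|\p_x\Gamma u_{\neq}\|_{\LL}\ls_R\ell^4.\]
Now apply \eqref{vector} to $u_{\neq}$ with source $f-B^\sharp u_{\neq}$, and use \eqref{b3}:
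\begin{align*}
\|u_{\neq}\|_X&\le C(L,R)+CA^{1/3}\ell^2\|\p_x\Gamma u_{\neq}\|_{\LL}+C\ve_0\|u_{\neq}\|_X\\
&\le C(L,R)\ell^6+C\ve_0\|u_{\neq}\|_X.
\end{align*}
The constant multiplying $\ve_0$ is absolute, so the last term is absorbed.

We have shown that $E(T)\ls_R\ell^6$. This and \eqref{dw} improve \eqref{boot}. By continuity, all the estimates hold for every $T<\min\{3\tau,T^*\}$. They bound $n$ in $L^\infty L^\infty$ and, by Lemma \ref{bil}, $u$ in $L^2L^\infty$. Hence $T^*>3\tau$ by \eqref{cont}.
\end{proof}

\section{The $L^\infty$ estimate of the averaged density and proof of Proposition \ref{prop2}}\label{s5}
We use symmetrization, following \cite{DN,WWZ}. Two further points are needed: an isoperimetric inequality on $D$, and a loss of mass through the walls that is uniform in the drift.

Although $D$ is a cylinder, its area $4\pi$ is just small enough for the planar inequality to hold. Namely, for every smooth open set $O$ whose closure avoids $\p D$,
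\begin{equation}\label{iso}
|\p O|^2\ge4\pi|O|.
\end{equation}
Indeed, $\p O$ is a finite union of disjoint simple closed curves. If one of them winds around the cylinder, then at least two do, and $|\p O|^2\ge16\pi^2\ge4\pi|O|$. Otherwise each curve bounds a disc that lifts isometrically to the plane. These discs cover $O$, and \eqref{iso} follows from the planar inequality.

Let $\rho^*(t,\cdot)$ be the decreasing rearrangement of $\rho(t)$, and put
\[K(t,s)=\int_0^s\rho^*(t,s')\,ds'=\max_{|O|=s}\int_O\rho(t),\qquad0\le s\le4\pi.\]
The function $K$ is continuous, and it is $C^1$ in $s$ because $D$ is connected. We have $K_s(t,0)=\|\rho(t)\|_{L^\infty}$, and $K_s(t,4\pi)=0$ by the boundary condition.

\begin{lemma}\label{touch}
Let $t>0$ and $0<s\le4\pi$, and let $\Phi$ be smooth with $\Phi_s(t,s)>0$. Suppose that $K=\Phi$ at $(t,s)$, and that $K\le\Phi$ at all nearby points $(t',s')$ with $t'\le t$. Then
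\[\Phi_t\le4\pi s\Phi_{ss}+\Phi\Phi_s\qquad\text{at }(t,s).\]
\end{lemma}
\begin{proof}
If $s=4\pi$, then $0=K_s\ge\Phi_s>0$, which is impossible. So $s<4\pi$, and $\lambda:=\rho^*(t,s)=\Phi_s>0$. Choose a set $O$ of measure $s$ with $\{\rho>\lambda\}\subset O\subset\{\rho\ge\lambda\}$ at time $t$. For $t'\le t$ near $t$ we have $\int_O\rho(t')\le\Phi(t',s)$, with equality at $t'=t$. Hence $\Phi_t\le\int_O\p_t\rho$.

Put $Q(\xi)=-\int_{\{\rho>\xi\}}\Delta\rho$. Both $\nabla\rho$ and $\Delta\rho$ vanish almost everywhere on each level set. Thus $Q$ is continuous, and $\mathbf 1_O\nabla\rho=\nabla(\rho-\lambda)_+$. With $c=\cG\rho\ge0$, integration by parts gives
\[\int_Ow\cdot\nabla\rho=0,\qquad-\int_O\nabla\cdot(\rho\nabla c)=-\lambda\int_O\Delta c\le\lambda\int_O\rho.\]
Therefore
\begin{equation}\label{t1}
\Phi_t\le-Q(\lambda)+\Phi\Phi_s.
\end{equation}

For $0<\xi_1<\xi_2$ we have $\int_{\xi_1}^{\xi_2}Q=\int_{\{\xi_1<\rho<\xi_2\}}|\nabla\rho|^2$. In particular $Q\ge0$. Let $s'>s$ be close to $s$, and put $\lambda'=\rho^*(t,s')$. Then $|\{\lambda'<\rho<\lambda\}|\le s'-s$, and $|\{\rho>\xi\}|\ge s$ for $\xi<\lambda$. The coarea formula, Sard's theorem, \eqref{iso} and the Cauchy-Schwarz inequality give
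\[4\pi s(\lambda-\lambda')^2\le\Big(\int_{\{\lambda'<\rho<\lambda\}}|\nabla\rho|\Big)^2\le(s'-s)\int_{\lambda'}^\lambda Q.\]
Hence
\[K_s(t,s')\ge\lambda-\frac{Q(\lambda)+o(1)}{4\pi s}(s'-s)\qquad\text{as }s'\downarrow s.\]
Integrating in $s'$ and using $K\le\Phi$, we get $4\pi s\Phi_{ss}\ge-Q(\lambda)$. With \eqref{t1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
\textbf{Step I. A definite loss of mass.} Let $T=1/(2L)$ and $s_0=\pi/L$. Choose $\Lambda=\Lambda(L)$ so large that
\[N:=5\pi\Lambda/T<4\pi s_0\Lambda^2-9\pi\Lambda,\]
and define $\delta$ by $2\delta=e^{-4\pi\Lambda}-e^{-5\pi\Lambda}$. By Lemma \ref{dens}, $\rho$ exists on $[0,T]$, and there $\rho\le2L$ and $K\le8\pi+\delta$. On $[0,T]\times[s_0,4\pi]$ consider
\[\Phi=8\pi+\delta+e^{-Nt}-e^{-\Lambda s}.\]
We have $K<\Phi$ at $t=0$. The same holds at $s=s_0$, where $K\le2\pi$. At a first contact point we would have $\Phi=K\le8\pi+\delta$, so that $e^{-Nt}\le e^{-\Lambda s}$. Lemma \ref{touch} would then give
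\[(4\pi s_0\Lambda^2-9\pi\Lambda)e^{-\Lambda s}\le Ne^{-Nt}\le Ne^{-\Lambda s},\]
contrary to the choice of $\Lambda$. Hence $K<\Phi$, and
\[\int_D\rho(T)=K(T,4\pi)\le8\pi-\delta.\]

\smallskip\noindent\textbf{Step II. Decay.} Take $T$ as the new origin of time. Set
\[\alpha=8\pi-\frac\delta2,\qquad s_1=\frac\delta{4L},\qquad\gamma=\frac{\delta s_1}{2(4\pi+s_1)^2},\qquad\Phi=\frac{\alpha e^{-\gamma t}s}{s+s_1}.\]
Then $K(0,s)\le\min\{2Ls,8\pi-\delta\}\le\Phi(0,s)$, and
\[4\pi s\Phi_{ss}+\Phi\Phi_s=-\frac{(8\pi-\alpha e^{-\gamma t})s_1}{(s+s_1)^2}\Phi\le-\gamma\Phi=\Phi_t.\]
Since $0<\Phi_s\le\alpha/s_1$, the function $\Phi+\ve e^{2\alpha t/s_1}$ is a strict supersolution for every $\ve>0$. It exceeds $K$ at $t=0$ and at $s=0$. By Lemma \ref{touch}, it never touches $K$. Letting $\ve\to0$ gives $K\le\Phi$. Dividing by $s$ and letting $s\to0$, we obtain
\[\|\rho(t)\|_{L^\infty}\le\alpha s_1^{-1}e^{-\gamma t}.\]
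In particular, $\rho$ is global.
\end{proof}

\section{Stability of the averaged solution and proof of Proposition \ref{prop3}}\label{s6}
\begin{proof}[Proof of Proposition \ref{prop3}]
\textbf{Step I. Bounds for $(\rho,\bar u)$.} Extend $(\rho,\bar u)$ to $[0,\tau]$ by $(n_0,u_0)$. We claim that
\begin{equation}\label{bars}
\begin{aligned}
&\|\bar w\|_*\ls_R1,\qquad\|\bar u_1\|_{H^{7/4}}\ls_RA&&\text{for }t\ge0,\\
&\|\bar w\|_{H^2}+\|\nabla\rho\|\ls_RA^{1/3}&&\text{for }t\ge2\tau.
\end{aligned}
\end{equation}
For $\theta=1$ we also claim that $\bar u_1=A\bar S+\bar b$, where $(\bar S,\bar b,\bar w)$ satisfies \eqref{H} on $[2\tau,\infty)$.

If $\theta=0$, then $\bar w=w^\sharp$, and the bound for $\bar u_1$ follows from \eqref{heat}.

Let $\theta=1$. By \eqref{dw}, \eqref{stokes} and \eqref{wprod}, $\|\bar w\|_{\cW}\ls\ve_0+\|\bar w\|_{\cW}^2$ on every interval $(\tau,T)$. Hence $\|\bar w\|_{\cW(0,\infty)}\ls\ve_0$. Differentiating \eqref{bar} in time and using this smallness gives
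\[\frac d{dt}\|\p_t\bar w\|^2+\|\nabla\p_t\bar w\|^2\le0\qquad(t>\tau).\]
Multiply by $\sigma(t-\tau)^2$, integrate, and apply the stationary Stokes estimate. Since $\sigma(t)\ls\sigma(t-\tau)$ for $t\ge\frac32\tau$, we obtain
\begin{equation}\label{wt}
\|\sigma\bar w\|_{L^\infty H^2}+\|\sigma\p_t\bar w\|_{L^2H^1}\ls\ve_0\qquad\text{on }[\tfrac32\tau,\infty).
\end{equation}
Take a smooth $\chi(t)\in[0,1]$ with $\chi=0$ for $t\le\frac32\tau$, $\chi=1$ for $t\ge2\tau$, and $|\chi'|\ls\tau^{-1}$. Define $\bar S$ by
\[\p_t\bar S-\Delta\bar S+\chi\bar w\cdot\nabla\bar S=-\bar w_2,\qquad\bar S(0)=0.\]
By \eqref{w2} and \eqref{wt}, Lemma \ref{streak} applies with $q=\bar w_2$, $\tilde w=\chi\bar w$ and $\ve=C\ve_0$. Since $\sigma\ge A^{-1/3}$ for $t\ge2\tau$, we have there
\[(A^{-1/3}+\|\bar S\|_{H^3})\|\bar w\|_{H^2}\ls\sigma\|\bar w\|_{H^2}\ls\ve_0.\]
On $[0,\tau]$ we have $\bar S=S$. So $\bar b=\bar u_1-A\bar S$ satisfies $\bar b(\tau)=b(\tau)$ and
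\[(\p_t-\Delta)\bar b=\rho-\bar w\cdot\nabla\bar b-(1-\chi)A\bar w\cdot\nabla\bar S\qquad(t>\tau).\]
The last term is $O(A\tau)$ in $L^2$ and vanishes for $t\ge2\tau$. By \eqref{heat}, \eqref{b} and \eqref{rho},
\[\|\bar b\|_{L^\infty H^{7/4}}\ls A^{4/15}+C(L)+A\tau^{9/8}+\ve_0\|\bar b\|_{L^\infty H^{7/4}}\]
on every bounded time interval. Thus $\|\bar b\|_{H^{7/4}}\ls_RA^{4/15}$. This proves \eqref{H} and the bounds for $\bar u$.

For either value of $\theta$, the energy estimate and \eqref{rho} bound $\rho$ in $L^2(\tau,\infty;H^1)$. Since $\bar w$ is bounded, $\|(\p_t-\Delta)\rho\|_{L^2(\tau,\infty;L^2)}\ls_R1$. Smoothing for the heat equation gives $\|\nabla\rho(t)\|\ls_R\tau^{-1/2}$ for $t\ge2\tau$. This completes the proof of \eqref{bars}.

\smallskip\noindent\textbf{Step II. Choice of $t_1$.} Put $m=n-\rho$ and $v=u-\bar u$. On $[\tau,3\tau]$ the weight in $E$ is at least $e^{a\ell^2}$. So Proposition \ref{prop1} and Lemma \ref{bil} give, on this interval,
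\[\|(n_{\neq},u_{\neq})\|_{L^\infty L^2\cap L^2H^1}+\|u_{\neq}\|_{L^2L^\infty}\le C(L,R)\ell^6e^{-a\ell^2}\le A^{-20}.\]
The zero modes of $m$ and $v$ vanish at $t=\tau$ and satisfy
\begin{align*}
(\p_t-\Delta)v_{\perp,0}+\nabla p&=-\theta\nabla\cdot\big(w\otimes w-\bar w\otimes\bar w+(u_{\perp,\neq}\otimes u_{\perp,\neq})_0\big),\\
(\p_t-\Delta)m_0&=-\nabla\cdot\big(m_0(w+\nabla c_0)+\rho(v_{\perp,0}+\nabla\cG m_0)+(n_{\neq}(u_{\neq}+\nabla c_{\neq}))_0\big),\\
(\p_t-\Delta)v_{1,0}&=m_0-Av_{2,0}-\theta\nabla\cdot\big(v_{1,0}w+\bar u_1v_{\perp,0}+(u_{1,\neq}u_{\perp,\neq})_0\big).
\end{align*}
Here $w,\bar w,\rho,\nabla c_0$ are bounded independently of $A$, and $|\bar u_1|\ls_RA$. Energy estimates for the three equations, in this order, bound $(m_0,v_0)$ in $L^2(\tau,3\tau;H^1)$ by $C(L,R)A^{-19}$. Since $\tau^{-1/2}\le A^{1/3}$, there is $t_1\in[2\tau,3\tau]$ with
\begin{equation}\label{match}
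\|(m,v)(t_1)\|_{H^1}\le A^{-10}.
\end{equation}

\smallskip\noindent\textbf{Step III. A linear estimate with polynomial loss.} All norms are now taken over $(t_1,T)$, with $T<T^*$ and $\mu=0$. Let $U=Aye_1+\theta\bar u$. Then
\begin{equation}\label{lin}
\begin{aligned}
&\p_tm+(Aye_1+\bar u)\cdot\nabla m-\Delta m+\nabla\cdot(\rho v+m\nabla\cG\rho+\rho\nabla\cG m)=g,\\
&\p_tv-\Delta v+B_Uv+\nabla p=me_1+f,
\end{aligned}
\end{equation}
where $g=-v\cdot\nabla m-\nabla\cdot(m\nabla\cG m)$ and $f=-\theta v\cdot\nabla v$. We show that
\begin{equation}\label{poly}
\|(m,v)\|_{\cH}\ls_RA^4r,\qquad r:=\|(m,v)(t_1)\|_{H^1}+\|(g,f)\|_{L^2L^2}.
\end{equation}

Write $v_{\neq}=v'+v''$, where $v'$ solves the Stokes system with source $f_{\neq}$ and initial value $v_{\neq}(t_1)$. Then $\|v'\|_{\cH}\ls r$, and
\[\p_tv''-\Delta v''+B_Uv''+\nabla p''=F:=m_{\neq}e_1-B_Uv',\qquad v''(t_1)=0.\]
The source $F$ vanishes on the walls. By \eqref{bars} and \eqref{P1},
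\[\|(\p_xF_1,\nabla F_\perp)\|\ls_R\|\p_xm\|+A\|v'\|_{H^2}.\]
Apply \eqref{vector} if $\theta=0$, and \eqref{m1} if $\theta=1$. In both cases,
\begin{equation}\label{l1}
\|v_{\neq}\|_{L^2L^2}\ls_RA^{-1/3}\|\nabla m\|_{L^2L^2}+Ar.
\end{equation}
The zero mode satisfies
\begin{align*}
&(\p_t-\Delta)v_{\perp,0}+\theta B_{\bar w}v_{\perp,0}+\nabla p_0=f_{\perp,0},\\
&(\p_t-\Delta+\theta\bar w\cdot\nabla)v_{1,0}=m_0+f_{1,0}-Av_{2,0}-\theta\nabla\cdot(\bar u_1v_{\perp,0}).
\end{align*}
Since $\theta\|\bar w\|_*\ls\ve_0$, the energy estimate for the first equation gives $\|v_{\perp,0}\|_{L^2H^1}\ls r$.

The component $v_{1,0}$ drops out of the left side of the equation for $m$, because $\p_x(\rho v_{1,0})=0$. Therefore
\[\frac d{dt}\|m\|^2+\|\nabla m\|^2\ls\|\rho\|_{L^\infty}^2\big(\|m\|^2+\|v_{\neq}\|^2+\|v_{\perp,0}\|^2\big)+\|g\|^2.\]
By \eqref{rho}, the coefficient $\|\rho\|_{L^\infty}^2$ is bounded and integrable in time. Gronwall's inequality gives $\|m\|_{L^2H^1}\ls_Rr+\|v_{\neq}\|_{L^2L^2}$. For large $A$, we combine this with \eqref{l1} and absorb the term containing $A^{-1/3}$. The energy estimate for $v_{1,0}$ then yields
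\[\|m\|_{L^2H^1}+\|v\|_{L^2L^2}\ls_RAr.\]

It remains to recover derivatives. We have $B_Uv=\nabla\cdot(U\otimes v+v\otimes U)$ and $|U|\ls_RA$, so the energy estimate gives $\|v\|_{L^2H^1}\ls_RA^2r$. By \eqref{bars}, $\|B_Uv\|\ls_RA\|v\|_{H^1}$. Maximal regularity for the Stokes system now gives $\|v\|_{\cH}\ls_RA^3r$. Finally, by \eqref{lin} and \eqref{bars},
\[\|(\p_t-\Delta)m\|\ls_R\|g\|+A\|m\|_{H^1}+A^{1/3}\|v\|_{H^2}.\]
Maximal regularity for the heat equation completes the proof of \eqref{poly}.

\smallskip\noindent\textbf{Step IV. Conclusion.} Sobolev embedding gives $\|(g,f)\|_{L^2L^2}\ls\|(m,v)\|_{\cH}^2$. By \eqref{match} and \eqref{poly},
\[\|(m,v)\|_{\cH(t_1,T)}\ls_RA^{-6}+A^4\|(m,v)\|_{\cH(t_1,T)}^2.\]
The left side is continuous in $T$, and its limit as $T\downarrow t_1$ is at most $A^{-10}$. For large $A$ it therefore stays below $A^{-5}$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s7}
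We reduce to two dimensions, as in \cite{BH,CWWW}, and use Nagai's localized second moment \cite{Na2}. The moment is defined so that it also records the mass lost at the walls.

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $u_{\rm in}=0$ and $n_{\rm in}=\rho_{\rm in}(y,z)$, with $\int_D\rho_{\rm in}=M_0:=M/2\pi>8\pi$. By uniqueness, the solution is independent of $x$ and $u_\perp=0$. So $\rho=n$ solves \eqref{2d} with $w=0$, whatever $A$ and $\theta$ are.

Write $\xi=(y,z)\in\I\times[-\pi,\pi)$ and $O=\{|\xi|<\frac14\}$. Choose $\varphi\in C_c^\infty(\{|\xi|<\frac12\})$ with $\varphi=1-|\xi|^2$ on $O$ and $0\le\varphi\le\frac{15}{16}$ outside $O$. Then $|\nabla\varphi|\ls(1-\varphi)^{1/2}$. Put
\[I(t)=M_0-\int_D\rho\varphi=\Big(M_0-\int_D\rho\Big)+\int_D\rho(1-\varphi).\]
Both terms on the right are nonnegative. Hence
\[0\le I\le M_0,\qquad\int_{D\setminus O}\rho\le16I,\qquad\int_O\rho\ge M_0-17I,\qquad\int_D\rho|\nabla\varphi|\ls(M_0I)^{1/2}.\]
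For $|\xi|\le\frac12$ and $\xi'\in D$, the $\xi$-gradient of the Green function of $\cG$ equals $-\frac{\xi-\xi'}{2\pi|\xi-\xi'|^2}$ plus a bounded function. Symmetrizing in $\xi$ and $\xi'$, we get
\begin{align*}
I'\le{}&-\int_D\rho\Delta\varphi+\frac1{4\pi}\iint\frac{(\nabla\varphi(\xi)-\nabla\varphi(\xi'))\cdot(\xi-\xi')}{|\xi-\xi'|^2}\rho(\xi)\rho(\xi')\,d\xi\,d\xi'\\
&+CM_0\int_D\rho|\nabla\varphi|.
\end{align*}
On $O$ we have $\Delta\varphi=-4$. The kernel is bounded, and it equals $-2$ on $O\times O$. Therefore
\[I'\le-\frac{M_0(M_0-8\pi)}{2\pi}+C(M_0)I^{1/2}.\]
Choose a smooth $\rho_{\rm in}\ge0$ supported so close to the origin that the right side is negative at $t=0$. Then $I'$ stays below a negative constant. Since $I\ge0$, the solution exists only for a finite time. The velocity is bounded as long as $n$ is, so $\|n(t)\|_{L^\infty}$ is unbounded by \eqref{cont}.
\end{proof}

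\appendix
\section{Linear estimates and a product lemma}
The three propositions below are due to Chen-Wei-Zhang. They are stated in \cite{CWZ} with viscosity $\nu=A^{-1}$ and time $At$, and we have converted them to our variables. The first two are also recalled in \cite[Appendix A]{CWW1}. There are absolute constants $a,\ve_*>0$ and $A_*\ge1$ such that they hold for all $A\ge A_*$, $k_1\ne0$ and $0\le\mu\le2aA^{2/3}$. In the first two, $\nabla=(ik_1,\p_y,ik_3)$ and $\Delta=\p_y^2-\eta^2$.

\begin{proposition}[{\cite[Proposition 10.1]{CWZ}}]\label{A1}
Let $(\p_t-\Delta+iAk_1y)g=\p_yF_1+F_2+F_3$, with $g=F_3=0$ at $y=\pm1$. Then
\[\|g\|_Y\ls\|g(0)\|+\|F_1\|_{\LL}+\frac{\|F_2\|_{\LL}}{\eta+|Ak_1|^{1/3}}+\frac{\|\nabla F_3\|_{\LL}}{|Ak_1\eta|^{1/2}}.\]
\end{proposition}

\begin{proposition}[{\cite[Proposition 10.2]{CWZ}}]\label{A2}
Let $(\p_t-\Delta+iAk_1y)\Delta\phi=\nabla\cdot F$, with $\phi=\p_y\phi=0$ at $y=\pm1$ for $t\ge0$. Then
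\begin{multline*}
|Ak_1\eta|^{1/2}\|\nabla\phi\|_{\LL}+\eta\|\Delta\phi\|_{\LL}+\eta\|\nabla\phi\|_{\LI}+A^{-1/4}\big(\|\p_y\Delta\phi\|_{\LL}+\|\Delta\phi\|_{\LI}\big)\\
\ls\|F\|_{\LL}+\|\Delta\phi(0)\|+\eta^{-1}\|\p_y\Delta\phi(0)\|.
\end{multline*}
\end{proposition}

The third estimate is used only for Theorem \ref{thm2}. It concerns profiles $V(y,z)$ with
\begin{equation}\label{adm}
\|V-y\|_{H^4}\le\ve_*,\qquad(V-y)|_{y=\pm1}=0.
\end{equation}
As before, $\kappa=\p_zV/\p_yV$ and $Z=\p_z-\kappa\p_y$.

\begin{proposition}[{\cite[Section 9, Proposition 9.1]{CWZ}}]\label{A3}
Let $V$ be smooth and satisfy \eqref{adm}, and let $\operatorname{Re}\zeta=-\mu$. Let $W,U,p,G_1,G_2$ be smooth functions on $\Omega$, each equal to $e^{ik_1x}$ times a function of $(y,z)$, such that
\begin{equation}\label{res}
\left\{\begin{aligned}
&(\zeta-\Delta+iAk_1V)W+(\p_y+\kappa\p_z)p+(\Delta\kappa)U+2\nabla\kappa\cdot\nabla U+G_1=0,\\
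&(\zeta-\Delta+iAk_1V)U+\p_zp+G_2=0,\\
&\Delta p=-2iAk_1(\p_yV)W,\qquad W=\p_yW=U=0\ \text{ on }y=\pm1.
\end{aligned}\right.
\end{equation}
Then
\begin{multline*}
A^{1/3}\|\p_x(\nabla W,\p_xU,ZU)\|+\|\p_x\Delta W\|+\|\nabla\p_x(\p_xU,ZU)\|+A^{-1/3}\|\p_x\Delta U\|\\
\ls\|\nabla G_1\|+\|\p_xG_2\|.
\end{multline*}
\end{proposition}

In applying these estimates, we use the identity $\|\nabla^2g\|=\|\Delta g\|$ for functions that vanish on the walls.

\begin{lemma}\label{prod}
Let $V$ satisfy \eqref{adm}. For functions $F,G$ on $D$,
\begin{equation}\label{P1}
\|FG\|\ls\|F\|_{H^{3/4}}\|G\|_Z,\qquad\|G\|_{L^\infty}\ls\|G\|_Z+\|\nabla G\|_Z.
\end{equation}
For functions $F,G$ of $(x,z)\in\T^2$ with zero $x$-average,
\begin{equation}\label{P3}
\|FG\|_{L^2_h}\ls\|\p_xF\|_{L^2_h}\|\nabla_hG\|_{L^2_h}.
\end{equation}
On $\Omega$, we apply \eqref{P1} for each fixed $x$ and \eqref{P3} for each fixed $y$.
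\end{lemma}
\begin{proof}
For small $\ve_*$, the map $(y,z)\mapsto(y',z)=(V(y,z),z)$ is a diffeomorphism of $D$ that is close to the identity in $C^2$. In the new coordinates, $Z$ is the derivative in $z$. The one-dimensional Sobolev inequality gives
\[\|F\|_{L^\infty_{y'}L^2_z}\ls\|F\|_{H^{3/4}},\qquad\|G\|_{L^2_{y'}L^\infty_z}\ls\|G\|_Z,\qquad\|G\|_{L^\infty}\ls\|(G,\nabla G)\|_{L^2_{y'}L^\infty_z}.\]
These imply \eqref{P1}. Likewise, \eqref{P3} follows from $\|F\|_{L^\infty_xL^2_z}\ls\|\p_xF\|_{L^2_h}$ and $\|G\|_{L^2_xL^\infty_z}\ls\|\nabla_hG\|_{L^2_h}$.
\end{proof}

\end{document}
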